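\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Sym}{\operatorname{S}}
\newcommand{\m}{\mathfrak m}

\begin{document}
\title{Norms and Truncated Symmetric Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The kernel of the map in cohomology induced by
$(\mathbb CP^d)^n\to BU(n)$ is the ideal of truncated symmetric
polynomials. Adem and Reichstein found generators for this ideal in
characteristic $0$, and in characteristic $p$ when $n\le 2p-1$. We give a
short proof of their theorem, based on a single identity for the norm
$f(x_1)\cdots f(x_n)$ of a generic power series. The argument does not use
the bound on $n$, so it also gives Galetto's generators in arbitrary
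characteristic. As a supplement we prove Galetto's conjecture on minimal
generators and determine when the ideal is generated by a regular sequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\F$ be a field. It is classical that restriction to a maximal torus
identifies $H^*(BU(n),\F)$ with the ring
$R_n=\F[x_1,\dots,x_n]^{\Sym_n}$ of symmetric polynomials
(see~\cite{Bor}). Restricting further, from $(\mathbb CP^\infty)^n$ to
$(\mathbb CP^d)^n$, sets each $x_i^{d+1}$ equal to zero. The kernel of
$H^*(BU(n),\F)\to H^*((\mathbb CP^d)^n,\F)$ is therefore the ideal
\[
I_{n,d}=(x_1^{d+1},\dots,x_n^{d+1})\cap R_n
\]
of \emph{truncated symmetric polynomials}.

Write $P_a^{(k)}$ for the $k$th elementary symmetric polynomial in
$x_1^a,\dots,x_n^a$, and $P_a=P_a^{(1)}$ for the power sum of degree $a$.
The purpose of this paper is to give a simpler proof of the following
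theorem of A.~Adem and Z.~Reichstein~\cite[Theorems~1.1 and~5.1]{AR}.

\begin{thm}\label{thm.main}
Let $p\ge 0$ be the characteristic of $\F$.

\smallskip
(a) If $n!$ is invertible in $\F$, then
$I_{n,d}=(P_{d+1},\dots,P_{d+n})$.

\smallskip
(b) If $n\le 2p-1$, then
$I_{n,d}=(P_{d+1},\dots,P_{d+n},P_{d+1}^{(p)})$.
\end{thm}

The proof in~\cite{AR} multiplies orbit sums of monomials and sorts the
resulting terms. It uses a recursion from Newton's identities, an induction
on the number of variables in a monomial, and three separate cases for
part~(b). F.~Galetto~\cite{Gal} extended this method to all $n$, using two
further product formulas, a generalization of Newton's identities, Lucas'
theorem and nested inductions.

We will not need any of these. All the orbit sums appear at once as the
coefficients of the norm $N(f)=f(x_1)\cdots f(x_n)$ of a generic power
series $f(z)$, and the norm is multiplicative:
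\[
N(f+\varepsilon z^a)=N(f)\cdot N(1+\varepsilon z^a/f)\, .
\]
In \S\ref{sect.gen} we compare one coefficient on the two sides of this
equation. This proves (a), (b) and Galetto's theorem together, with no
induction and no division into cases.

In \S\ref{sect.reg}, which is not needed for Theorem~\ref{thm.main}, we use
the norm once more to find a minimal set of generators. This set was
conjectured in~\cite[\S5]{Gal}, and we know of no earlier proof. We obtain
the following sharper form of~\cite[Theorem~6.1(b)]{AR}.

\begin{thm}\label{thm.ci}
Suppose $n\ge p>0$ and $d\ge 1$. Then $I_{n,d}$ is generated by a regular
sequence if and only if $d=1$ and $n+1$ is divisible by the largest power
of $p$ not exceeding $n$.
\end{thm}

Theorem~\ref{thm.main}(a) was also proved over $\mathbb C$ by A.~Conca,
C.~Krattenthaler and J.~Watanabe~\cite{CKW}, who showed that consecutive
power sums form a regular sequence and then compared Hilbert series. The
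substitution in Lemma~\ref{lem.deg} below is a characteristic $p$ analogue
of one in~\cite[Lemma~2.6]{CKW}. The expansion~\eqref{e.norm} of the norm
is classical~\cite[I.4]{Mac}, and it is a standard tool in the study of
multisymmetric functions; see~\cite{Ryd,Vac}. The work closest to ours
is~\cite{Gal}. Both the list of generators in Theorem~\ref{thm.gen} and the
idea of treating one power of $p$ at a time come from there, and the last
step of our proof plays the role of~\cite[Lemma~4.1]{Gal}. Our choice of
that power of $p$ imitates the definition of the inseparable degree of a
polynomial.

\section{Truncated symmetric polynomials}\label{sect.gen}

We fix the following notation.
\[
\begin{array}{lcl}
n\ge 1,\ d\ge 0 & & \text{integers}\\
\F & & \text{a field of characteristic $p\ge 0$}\\
P_{a_1,\dots,a_r} & & \text{the sum of the monomials in the
  $\Sym_n$-orbit of $x_1^{a_1}\cdots x_r^{a_r}$}\\
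P_a^{(k)} & & \text{$P_{a,\dots,a}$, with $a\ge 1$ repeated $k$ times
  (zero if $k>n$).}
\end{array}
\]
By a \emph{power of $p$} we mean one of $1,p,p^2,\dots$ if $p>0$, and the
number $1$ if $p=0$.

The orbit sums $P_{a_1,\dots,a_n}$ with $a_1\ge\dots\ge a_n\ge 0$ are a
basis of $R_n$. Since $(x_1^{d+1},\dots,x_n^{d+1})$ is a monomial ideal,
those with $a_1>d$ are a basis of $I_{n,d}$.

\begin{thm}\label{thm.gen}
The ideal $I_{n,d}$ is generated by the polynomials $P_{d+j}^{(k)}$, where
$k$ is a power of $p$, $j\ge 1$ and $jk\le n$.
\end{thm}

Theorem~\ref{thm.main} is a special case. In part~(a) the only possibility
is $k=1$. In part~(b) the only other possibility is $k=p$, $j=1$.

\begin{proof}
Let $J\subset I_{n,d}$ be the ideal generated by these polynomials. For a
power series $g(z)$ put $N(g)=g(x_1)\cdots g(x_n)$. Let
$f(z)=\sum_{a\ge0}t_az^a$, where $t_0=1$ and $t_1,t_2,\dots$ are
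variables. Then
\begin{equation}\label{e.norm}
N(f)=\sum_{a_1\ge\dots\ge a_n\ge0}P_{a_1,\dots,a_n}\,
t_{a_1}\cdots t_{a_n}\, .
\end{equation}
This is a power series in $t_1,t_2,\dots$ of total degree at most $n$, in
which each orbit sum is the coefficient of its own monomial. From now on we
read all coefficients in $R_n/J$. The assertion $J=I_{n,d}$ then says that
$N(f)$ does not involve any $t_a$ with $a>d$.

Suppose that it does. Let $k\le n$ be the largest power of $p$ such that
$N(f)$ is a series in $t_1,\dots,t_d$ and $t_{d+1}^k,t_{d+2}^k,\dots$, and
set
\[
D_a=\frac{\partial N(f)}{\partial (t_a^k)}\qquad (a>d)\, .
\]
By the choice of $k$, some $t_a^k$ with $a>d$ occurs in $N(f)$ with an
exponent that is non-zero in $\F$, and then $D_a\ne0$. We will reach a
contradiction by showing that every $D_a$ vanishes.

Replacing $f$ by $f+\varepsilon z^a$ changes $t_a^k$ to
$(t_a+\varepsilon)^k=t_a^k+\varepsilon^k$. Hence $D_a$ is the coefficient
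of $\varepsilon^k$ in
\[
N(f+\varepsilon z^a)=N(f)\cdot
N\Bigl(1+\varepsilon\sum_{j\ge0}c_jz^{a+j}\Bigr),
\qquad\text{where}\quad \frac1{f}=\sum_{j\ge0}c_jz^j\, .
\]
(Each $c_j$ is a polynomial of weight $j$ when $t_i$ has weight $i$, so all
the sums here converge formally.) The coefficient of $\varepsilon^k$ in the
last factor is
\[
\sum_{j_1\ge\dots\ge j_k\ge0}P_{a+j_1,\dots,a+j_k}\,
c_{j_1}\cdots c_{j_k}\, .
\]
Now $P_{a+j_1,\dots,a+j_k}$ is the coefficient of
$t_{a+j_1}\cdots t_{a+j_k}$ in $N(f)$. By the choice of $k$ it is zero
unless $j_1=\dots=j_k$. Therefore
\begin{equation}\label{e.key}
D_a=N(f)\cdot\sum_{j\ge0}P_{a+j}^{(k)}\,c_j^k
\qquad\text{for every $a>d$.}
\end{equation}

Take $a=d+1$ and specialize $f$ to $1-tz$, so that $c_j=t^j$. The left side
of~\eqref{e.key} becomes a polynomial in $t$ of degree at most $n-k$. The
right side becomes
\[
N(1-tz)\cdot\sum_{j\ge0}P_{d+1+j}^{(k)}\,t^{jk}\, .
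\]
This is divisible by $t^{n-k+1}$, because $P_{d+1+j}^{(k)}$ is one of the
generators of $J$ whenever $jk\le n-k$. So both sides are zero. Since
$N(1-tz)$ has constant term $1$, it follows that $P_b^{(k)}=0$ in $R_n/J$
for every $b>d$. By~\eqref{e.key} every $D_a$ is zero, which is the desired
contradiction.
\end{proof}

\begin{remark}
For $k=1$, formula~\eqref{e.key} is just logarithmic differentiation,
\[
\frac{\partial N(f)}{\partial t_a}
=N(f)\sum_{i=1}^n\frac{x_i^a}{f(x_i)}\, ,
\]
and setting $f=1-tz$ is the usual way to derive Newton's identities.
Nothing more is involved in Theorem~\ref{thm.main}(a). Part~(b) is the same
computation, with $t_a^p$ allowed in place of $t_a$.
\end{remark}

\section{Minimal generators and regular sequences}\label{sect.reg}

In this section $p>0$, and degrees are taken with $\deg x_i=1$. Some of the
generators in Theorem~\ref{thm.gen} are redundant, since
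$P_{pb}^{(k)}=(P_b^{(k)})^p$. Galetto conjectured that there is no other
redundancy.

\begin{thm}\label{thm.min}
Delete from the list in Theorem~\ref{thm.gen} every $P_{pb}^{(k)}$ with
$b>d$. The remaining polynomials generate $I_{n,d}$, and no generating set
is smaller. There is exactly one of them in each degree that occurs in the
original list.
\end{thm}

Let $\m\subset R_n$ be the ideal generated by the homogeneous elements of
positive degree, and let $Q_{n,d}=I_{n,d}/\m I_{n,d}$. Every generating set
of $I_{n,d}$ spans this graded vector space. Conversely, by Nakayama's
lemma, homogeneous elements that span it generate $I_{n,d}$.

\begin{lem}\label{lem.deg}
If $k$ is a power of $p$, $j\ge1$ and $jk\le n$, then $Q_{n,d}$ is non-zero
in degree $k(d+j)$.
\end{lem}

\begin{proof}
We begin with $k=1$, and first work over $\mathbb Q$. There $I_{n,d}$ is
generated by $P_{d+1},\dots,P_{d+n}$. It has finite codimension in the
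$n$-dimensional polynomial ring $R_n$, so by Krull's height theorem none of
these generators can be omitted. Thus over $\mathbb Q$ the space $Q_{n,d}$
is non-zero in degrees $d+1,\dots,d+n$.

Over any field, $\m I_{n,d}$ is spanned by the products of an orbit sum in
$\m$ with an orbit sum in $I_{n,d}$. In each degree these products are
expressed in the orbit sum basis of $I_{n,d}$ by an integer matrix that
does not depend on the field. The rank of this matrix cannot increase
modulo $p$, so the case $k=1$ follows.

For general $k$ let $q=\lfloor n/k\rfloor$. Substitute for $x_1,\dots,x_n$
the sequence consisting of $k$ copies of each of $y_1,\dots,y_q$, followed
by $n-kq$ zeros. Then $N(f)$, with its coefficients in $R_n$, becomes
\[
\prod_{i=1}^qf(y_i)^k=\sum_{b_1\ge\dots\ge b_q\ge0}
P_{b_1,\dots,b_q}(y_1^k,\dots,y_q^k)\,t_{b_1}^k\cdots t_{b_q}^k\, .
\]
Compare this with~\eqref{e.norm}. The orbit sum whose non-zero indices are
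the non-zero $b_i$, each repeated $k$ times, goes to
$P_{b_1,\dots,b_q}(y_1^k,\dots,y_q^k)$. Orbit sums not of this form go to
zero. Taking the $y_i^k$ as new variables, we obtain a homomorphism
$R_n\to R_q$ that divides degrees by $k$ and carries $I_{n,d}$ onto
$I_{q,d}$. It maps the part of $Q_{n,d}$ of degree $k(d+j)$ onto the part
of $Q_{q,d}$ of degree $d+j$. The latter is non-zero by the case $k=1$,
since $j\le q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.min}]
Each deleted polynomial is the $p$th power of a member of the list, and so
lies in $\m I_{n,d}$. Hence the remaining ones span $Q_{n,d}$ and generate
$I_{n,d}$. Their degrees are distinct. Indeed, if $P_a^{(k)}$ and
$P_{a'}^{(k')}$ are on the list, with $ka=k'a'$ and $k<k'$, then $a=pb$ for
an integer $b\ge a'>d$, so $P_a^{(k)}$ has been deleted. By
Lemma~\ref{lem.deg}, $Q_{n,d}$ is non-zero in every degree that occurs in
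the original list. The remaining polynomials therefore form a basis of
$Q_{n,d}$, with one element in each such degree.
\end{proof}

\begin{cor}\label{cor.ci}
The ideal $I_{n,d}$ is generated by a regular sequence if and only if
$(k-1)d\le r_k$ for every power $k\le n$ of $p$, where $r_k$ is the
remainder of $n$ on division by $k$.
\end{cor}

\begin{proof}
A homogeneous ideal of height $n$ in the polynomial ring $R_n$ is generated
by a regular sequence if and only if it can be generated by $n$ elements.
By Theorem~\ref{thm.min}, the minimal number of generators of $I_{n,d}$ is
the number of distinct degrees $k(d+j)$ with $j\ge1$ and $jk\le n$. All of
these exceed $d$, and those with $k=1$ are $d+1,\dots,d+n$. The condition
is thus that for each $k\le n$ the largest of them, namely $kd+n-r_k$, be
at most $d+n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.ci}]
We have $r_k\le k-1$. If $d\ge2$, the condition of Corollary~\ref{cor.ci}
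therefore fails for $k=p$. If $d=1$, it says that every power $k\le n$ of
$p$ divides $n+1$.
\end{proof}

\begin{thebibliography}{CKW}

\bibitem[AR]{AR} A.~Adem and Z.~Reichstein, \emph{Bundles, cohomology and
truncated symmetric polynomials}, Doc. Math. \textbf{15} (2010),
1029--1047; arXiv:0906.4799.

\bibitem[Bor]{Bor} A.~Borel, \emph{Topology of Lie groups and
characteristic classes}, Bull. Amer. Math. Soc. \textbf{61} (1955),
397--432.

\bibitem[CKW]{CKW} A.~Conca, C.~Krattenthaler and J.~Watanabe,
\emph{Regular sequences of symmetric polynomials}, Rend. Semin. Mat. Univ.
Padova \textbf{121} (2009), 179--199; arXiv:0801.2662.

\bibitem[Gal]{Gal} F.~Galetto, \emph{Generators of truncated symmetric
polynomials}, J. Pure Appl. Algebra \textbf{221} (2017), 276--285;
arXiv:1011.6068.

\bibitem[Mac]{Mac} I.~G. Macdonald, \emph{Symmetric functions and Hall
polynomials}, 2nd ed., Oxford University Press, 1995.

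\bibitem[Ryd]{Ryd} D.~Rydh, \emph{A minimal set of generators for the ring
of multisymmetric functions}, Ann. Inst. Fourier \textbf{57} (2007),
1741--1769; arXiv:0710.0470.

\bibitem[Vac]{Vac} F.~Vaccarino, \emph{The ring of multisymmetric
functions}, Ann. Inst. Fourier \textbf{55} (2005), 717--731;
arXiv:math/0205233.

\end{thebibliography}
\end{document}
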